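\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\def\prob{\mathbb{P}}
\def\expe{\mathbb{E}}
\def\mc{\mathcal}
\def\bu{\mathbf{u}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bs{\mathbf{s}}
\def\bw{\mathbf{w}}
\def\Cdep{C_{\mathrm{dep}}}
\def\Cstd{C_{\mathrm{std}}}
\def\Idep{I_{\mathrm{dep}}}
\def\Istd{I_{\mathrm{std}}}
\def\nosy{\hat{\varepsilon}}

\title{Rateless codes and key sizes for AVCs\\ with an informed jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A secret key lets a code for an arbitrarily varying channel (AVC) hide from the jammer. Sarwate and Gastpar showed that a key of logarithmic length suffices when the jammer sees either none or all of the codeword, and built rateless codes for these two cases using state information at the decoder. This paper allows the jammer to see the codeword through any discrete memoryless channel. The capacity under maximal error is found in single-letter form for every key rate, with a strong converse. Between the two extreme cases, a key of linear length can be necessary. For the jammer that sees the whole codeword, $K$ keys are shown to give error $O(\sqrt{n/K})$ at blocklength $n$. On every finite AVC, and at every rate between the deterministic and randomized coding capacities, the error can vanish if and only if $K/n\to\infty$. Above an Elias-type rate the error bound is tight up to a factor $\sqrt{\log(K/n)}$. All achievability results are obtained from rateless codes that use no state information.
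\end{abstract}

\section{Introduction}

A radio that shares its band with other devices cannot assume that the interference it meets is independent of what it sends. An interferer may overhear part of a transmission and react to it. Two inexpensive defenses are a secret key, which makes the transmission harder to predict, and an acknowledgment signal, which lets the transmission last only as long as the interference requires. We would like to know how much key is needed, and how this depends on what the interferer overhears.

The arbitrarily varying channel (AVC), in which a \emph{jammer} selects the channel state, is the natural setting for this question. Sarwate and Gastpar \cite{SG} studied two versions of it. In the standard AVC the jammer sees nothing of the codeword, and in the AVC with \emph{nosy noise} it sees all of it. They found the randomized coding capacity $\Cdep$ under nosy noise and achieved it with error $O(n/(\sqrt K\log K))$, plus an exponentially small term, using $K\ge n^2$ keys. They also gave rateless codes for both versions, under the assumption that the decoder is supplied with accurate estimates of the channel. They left two problems open: to prove lower bounds on the common randomness, and to treat a jammer with a noisy view of the codeword.

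In this paper we address both problems in the coding model of \cite{SG}. Our first result is the capacity for every memoryless view and every key rate. The capacity formula of \cite{SG} is the case of a noiseless view. The general answer is not an interpolation of the key lengths at the two extremes: a logarithmic key suffices at both ends, but a linear key may be needed in between. Our second result concerns nosy noise, where we improve the error to $O(\sqrt{n/K})$ and show that $K/n\to\infty$ is the exact condition for a key to be useful. The codes behind both results are rateless. They meet the decoding times of \cite{SG} without any channel estimates.

\subsection*{Related work and context}

The AVC is due to Blackwell, Breiman, and Thomasian \cite{BBT}, and its randomized coding capacity with state constraints is due to Csisz\'ar and Narayan \cite{CN}. Ahlswede's elimination technique \cite{Ahl78} reduces the key to $O(\log n)$ bits when the jammer does not see the codeword. For a bit-flipping jammer that does see it, Langberg \cite{Lan} proved that $\Theta(\log n)$ bits are necessary and sufficient. The sharpest earlier result we know of is by Bhattacharya, Budkuley, and Jaggi \cite{BBJ}, who identified the leading term of the key length as $\log n$ for state-deterministic AVCs on which a key helps. Theorem~\ref{thm:nosy} covers all finite AVCs, shows that the threshold is $\log n+\omega(1)$, and quantifies the dependence on the error probability.

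Jammers with a noisy view are called \emph{myopic}. Sarwate \cite{Sar} found the capacity with an unlimited key, and Dey, Jaggi, and Langberg \cite{DJL} studied codes with no key. Keys of finite rate were considered by Zhang, Vatedka, Jaggi, and Sarwate \cite{ZVJS} for the Gaussian channel under average error. They determine the capacity in part of the parameter range, and for a key of positive rate their upper bound is the one for an unlimited key. We know of no earlier capacity formula that covers all key rates.

Decoding as soon as an empirical mutual information is large enough goes back to Shulman \cite{Shu}. Eswaran et al.\ \cite{ESSG} and Lomnitz and Feder \cite{LF,LF2} achieve empirical rates without state information, with common randomness that is not restricted to the sizes considered here.

Several of our ingredients are borrowed. Pruning a list by authentication, and classifying codewords by the keys that produce them, come from \cite{Lan}. Random tags are standard in message authentication \cite{GN}. Splitting the key into a masking part and an authenticating part appears in \cite{ZVJS}, and our masking lemma is a one-sided form of soft covering \cite{Cuff}. A layer that is conceded to the adversary, and identified in the converse with the adversary's past observations, plays a similar role in the secrecy problem of Schieler and Cuff \cite{SC}. Our packing lemma adapts the counting of ``own subsets'' in cover-free families \cite{EFF}.

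Section~\ref{sec:defs} sets up the models and Section~\ref{sec:main} states the results. The codes are built in Section~\ref{sec:code}. Section~\ref{sec:rate} proves the converse for the key rate, and Section~\ref{sec:keys} proves the converses for nosy noise.

\section{Channel models and definitions}\label{sec:defs}

All alphabets are finite and logarithms are natural. An AVC is a family of channels $W(y|x,s)$, used as $W(\by|\bx,\bs)=\prod_{t=1}^nW(y_t|x_t,s_t)$. States have costs $l(s)\in[0,\lambda^*]$, and some state has cost zero. For $\Lambda>0$, let $\mc S^n(\Lambda)$ be the set of sequences with $\sum_tl(s_t)\le n\Lambda$.

The jammer's \emph{view} is a discrete memoryless channel $G(z|x)$. The jammer knows the code and the message, observes all of $\bz\sim G(\cdot|\bx)$, and then chooses $\bs$. The standard AVC is the case in which $Z$ is constant, and nosy noise is the case $Z=X$.

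Throughout, $a,b,\beta$ denote positive constants that may change from one statement to the next. They may depend on the channel and on fixed parameters such as the rate, but not on the blocklength or the number of keys. All bounds are asserted for sufficiently large $n$.

\subsection{Point-to-point channel coding}

An $(n,N,K)$ randomized code consists of encoders $\phi_k:[N]\to\mc X^n$ and decoders $\psi_k:\mc Y^n\to[N]$. The key $k$ is uniform on $[K]$ and hidden from the jammer. As in \cite{SG}, the codeword is determined by the message and the key. The \emph{maximal error} is
\begin{align}
\max_{i\in[N]}\ \max_{J:\mc Z^n\to\mc S^n(\Lambda)}\ \frac1K\sum_{k,\bz}G(\bz|\phi_k(i))\,
W\big(\{\psi_k\ne i\}\,\big|\,\phi_k(i),J(\bz)\big).
\label{eq:err}
\end{align}
Randomizing $J$ does not help the jammer. Let $\varepsilon_G(n,R,K)$ be the least value of (\ref{eq:err}) among codes with at least $e^{nR}$ messages and at most $K$ keys. For nosy noise we write $\nosy(n,R,K)$.

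The view is irrelevant when $K=1$. The \emph{deterministic coding capacity} $C_d$ is the supremum of the rates $R\ge0$ for which $\liminf_n\nosy(n,R,1)=0$.

Two words $\bx,\bx'$ are \emph{confusable} if some mixture of the laws $W(\cdot|\bx,\bs)$, $\bs\in\mc S^n(\Lambda)$, equals some mixture of the laws $W(\cdot|\bx',\bs)$, $\bs\in\mc S^n(\Lambda)$. The \emph{Elias rate} $R_E$ is the infimum of the $R_0$ with the following property. There is a constant $\alpha$ such that, for all large $n$, the space $\mc X^n$ can be covered by at most $e^{nR_0}$ sets, none of which contains more than $\alpha$ pairwise non-confusable words. This is the upper bound on $C_d$ given by the Elias--Bassalygo argument.

\subsection{Information quantities}

Let $P$ be a distribution on $\mc U\times\mc X$, where $\mc U$ is an auxiliary alphabet. A jamming channel $V(s|u,z)$ induces the joint law
\begin{align}
P(u,x)\,G(z|x)\,V(s|u,z)\,W(y|x,s).\label{eq:joint}
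\end{align}
For $\rho\ge0$ we define
\begin{align}
F(P,\Lambda)&=\min_{V:\ \expe\, l(S)\le\Lambda}I(U,X;Y),\\
C_G(\rho,\Lambda)&=\sup_{\mc U,\,P:\ I(X;Z|U)\le\rho}F(P,\Lambda).\label{eq:CG}
\end{align}
When $U=Z=X$ we write $\Idep(P,\Lambda)$ for $F$, and when $U$ and $Z$ are constant we write $\Istd(P,\Lambda)$. Their maxima over $P$ are the capacities $\Cdep$ and $\Cstd$ of \cite{SG}. The mutual information of a channel $V$ with input $P$ is $I(P,V)$.

\begin{lemma}[Regularity]\label{lem:reg}
\begin{enumerate}
\item[(i)] For fixed $\mc U$, the function $F$ is continuous in $(P,\Lambda)$ for $\Lambda>0$. For fixed $P$, it is nonincreasing and uniformly continuous in $\Lambda\ge0$.
\item[(ii)] The supremum in (\ref{eq:CG}) is attained with $|\mc U|\le|\mc Y|+2$.
\item[(iii)] As $\eta\downarrow0$ we have $C_G(\rho+3\eta,\Lambda-2\eta)\to C_G(\rho,\Lambda)$. If $\rho>0$, the supremum in (\ref{eq:CG}) is unchanged by requiring $I(X;Z|U)<\rho$.
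\end{enumerate}
\end{lemma}

\subsection{Rateless codes}

A rateless code has codewords $\phi_k(i)\in\mc X^n$. Its decoder chooses a stopping time $\tau\in[n]\cup\{\infty\}$ from the key and the outputs received so far. At time $\tau$ it outputs a message and sends an acknowledgment that ends the transmission. It has no state information. If acknowledgments are allowed only at the ends of chunks, $\tau$ is rounded up. For the analysis we generate all of $\by$ as though the transmission had continued.

The jammer is now unconstrained, and we measure the code against what the jammer actually does. A \emph{benchmark} is a sequence $B_t$ of functions of $(\bx_1^t,\bs_1^t)$. A code with $N$ messages \emph{tracks $B$ with slack $\delta$ and error $\varepsilon$} if the following holds for every message and every $J:\mc Z^n\to\mc S^n$. With probability at least $1-\varepsilon$, the decoder does not output a wrong message, and
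\begin{align}
\tau\le\min\{t\le n:B_t\ge\log N+\delta n\},\label{eq:deadline}
\end{align}
where the minimum of the empty set is $\infty$.

Our benchmarks use two statistics. The first is the realized cost $\Lambda_t=t^{-1}\sum_{j\le t}l(s_j)$. The second is the average channel $V_m^{(c)}$ in the $m$-th chunk of length $c$. Here $V_m^{(c)}(y|x)$ is the average of $W(y|x,s_t)$ over the times $t$ in that chunk with $x_t=x$. If there are no such times, the row is arbitrary.

\section{Main results and contributions}\label{sec:main}

\subsection{Point-to-point AVCs}

Our first theorem says that $C_G(\rho,\Lambda)$ is the capacity at key rate $\rho$.

\begin{theorem}\label{thm:cap}
Fix an AVC, a view $G$, a constraint $\Lambda>0$, and $\rho\in[0,\infty)$.
\begin{enumerate}
\item[(a)] If $R<C_G(\rho,\Lambda)$, $\liminf_n n^{-1}\log K(n)\ge\rho$, and $K(n)/n\to\infty$, then $\varepsilon_G(n,R,K(n))\to0$.
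\item[(b)] If $R>C_G(\rho,\Lambda)$ and $\limsup_n n^{-1}\log K(n)\le\rho$, then $\varepsilon_G(n,R,K(n))\ge1-e^{-\beta n}$.
\end{enumerate}
\end{theorem}

The variable $U$ is the part of the codeword that is conceded to the jammer. A key of rate $I(X;Z|U)$ keeps the jammer from learning more about the remainder than its view reveals letter by letter. The converse shows that no other use of the key does better.

The formula has the following special cases. A jammer that ignores $U$ makes $I(U,X;Y)=I(X;Y)$, so
\begin{align}
C_G(\rho,\Lambda)\le\max_{P_X}\ \min_{V(s|z):\ \expe\, l(S)\le\Lambda}I(X;Y).\label{eq:unlimited}
\end{align}
Taking $U$ constant gives equality once $\rho\ge\max_PI(P,G)$. This is the unlimited-key formula of \cite{Sar}, and it is $\Cstd$ when $Z$ is constant.

At the other end, suppose that the rows of $G$ are distinct. Then $I(X;Z|U)=0$ holds exactly when $X$ is a function of $U$. For such $U$ the jammer can use any channel $V(s|x)$, and also $I(U,X;Y)\ge I(X;Y)$. Hence $F=\Idep(P_X,\Lambda)$, and
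\begin{align}
C_G(0,\Lambda)=\Cdep.\label{eq:zero}
\end{align}
For nosy noise, (\ref{eq:unlimited}) and (\ref{eq:zero}) give the capacity in \cite[Theorem 1]{SG}. For a noisy view with distinct rows, (\ref{eq:zero}) says that the noise is of no help to a code whose key has length $o(n)$.

\begin{example}[Real adder]
Let $\mc X=\mc S=\{0,1\}$ and $y=x+s$, with no state constraint. Let $G$ be a binary symmetric channel with crossover probability $p\in(0,1/2)$. A nosy jammer can force $y=1$, so $C_G(0,\Lambda)=0$. For $\rho>0$, take $U$ constant and $P_X(1)>0$ so small that $I(X;Z)\le\rho$. To make $I(X;Y)=0$ the jammer needs $S=1-X$ almost surely, which its view does not allow. Thus the capacity is positive if and only if the key rate is positive.
\end{example}

For nosy noise the key rate is zero, and we can count keys much more finely.

\begin{theorem}\label{thm:nosy}
Fix an AVC with nosy noise and a constraint $\Lambda>0$.
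\begin{enumerate}
\item[(a)] If $R<\Cdep$, then for all $K$,
\[\nosy(n,R,K)\le b\sqrt{n/K}+e^{-\beta n}.\]
\item[(b)] If $R>C_d$, then for $K\le e^{\beta n}$,
\[\nosy(n,R,K)\ge a\min\{1,n/K\}.\]
\item[(c)] If $R>R_E$, then for $2n\le K\le e^{\beta n}$,
\[\nosy(n,R,K)\ge a\sqrt{\frac{n}{K\log(K/n)}}.\]
\end{enumerate}
In particular, for $C_d<R<\Cdep$ we have $\nosy(n,R,K(n))\to0$ if and only if $K(n)/n\to\infty$.
\end{theorem}

Parts (b) and (c) also hold for nonuniform keys and for encoders with private randomness. Part (a) improves the error bound of \cite[Theorem 1]{SG} by a factor of order $\sqrt n/\log K$, which is a gain whenever $\log K=o(\sqrt n)$. For $K=e^{\rho n}$ with $\rho$ small, the bound of \cite{SG} is $O(K^{-1/2})$, and part (c) shows that this order is exact above $R_E$. So the logarithm in (c) cannot be deleted over the whole range of $K$.

\begin{example}[Bit-flipping]
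Let $y=x\oplus s$ and $l(s)=s$ with $\Lambda<1/2$. Then $\Cdep=\log2-h_b(\Lambda)$, where $h_b$ is the binary entropy. Words at distance at most $2\lfloor\Lambda n\rfloor$ are confusable. Among $m$ words in a Hamming ball of radius $rn\le n/2$, the average distance between distinct words is at most $2r(1-r)nm/(m-1)$. If $r(1-r)<\Lambda$, such a ball therefore holds a bounded number of pairwise non-confusable words. The cube is covered by $e^{n(\log2-h_b(r)+o(1))}$ balls. Hence $R_E<\Cdep$ for every $\Lambda$, and $R_E=0$ for $\Lambda\ge1/4$. At any rate in $(R_E,\Cdep)$, the number of keys needed for a small fixed error $\varepsilon$ lies between
\[
\frac{a\,n}{\varepsilon^2\log(1/\varepsilon)}\qquad\text{and}\qquad\frac{b\,n}{\varepsilon^2}.
\]
\end{example}

We also have $R_E=0$ on every unconstrained AVC in which each two input letters are confusable.

\subsection{Rateless coding}

\begin{theorem}\label{thm:rateless}
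Fix an AVC and $\delta>0$. In each of the following cases, for all $N$ and $K$ there is a rateless code with $N$ messages, at most $K$ keys, and no state information that tracks $B$ with slack $\delta$ and error $\varepsilon$.
\begin{enumerate}
\item[(a)] For nosy noise, any input distribution $P$, and a sufficiently large constant $c_0$,
\[
B_t=\max\Big\{t\,\Idep(P,\Lambda_t),\ \max_{c\ge c_0,\ c\mid t}\ c\sum_{m=1}^{t/c}I(P,V_m^{(c)})\Big\},
\qquad \varepsilon=b\sqrt{n/K}+e^{-\beta n}.
\]
\item[(b)] For the standard AVC and any input distribution $P$,
\[
B_t=t\,\Istd(P,\Lambda_t),\qquad\varepsilon=b/K+e^{-\beta n}.
\]
\item[(c)] For a general view $G$ and any $P$ on $\mc U\times\mc X$, the benchmark is $B_t=tF(P,\Lambda_t)$. If $\log K\ge n(I(X;Z|U)+\delta)$, then $\varepsilon=e^{-\beta n}$. If $I(X;Z|U)=0$, then $\varepsilon=b(n/K)^{1/3}+e^{-\beta n}$ for all $K$.
\end{enumerate}
\end{theorem}

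Parts (a) and (b) remove the side information from Theorems 3 and 2 of \cite{SG}, respectively. The codes there have $c=n^{1/4}$ and never stop before time $nR_{\min}/R_{\max}$. They lose a small constant amount of rate, so for small $\delta$ the deadline (\ref{eq:deadline}) is no later than their decoding time. The code in (a) meets the deadline for all chunk lengths $c\ge c_0$ at once.

\paragraph*{Remarks on the error bounds} A rateless code becomes a block code when the jammer is restricted to $\mc S^n(\Lambda)$. The lower bounds of Theorem~\ref{thm:nosy} therefore apply to part (a). In part (b), the order $1/K$ improves on the $n/K$ stated in \cite{SG}, although it comes from the usual elimination argument. It is optimal at rates above $C_d$, since there the code belonging to any one key has error bounded away from zero.

\section{Rateless coding without state information}\label{sec:code}

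We now prove Theorem~\ref{thm:rateless} and deduce the achievability parts of the other two theorems. One construction serves for all cases. In case (a) we take $U=X$, and in case (b) we take $U$ constant.

\subsection{The coding strategy}

Let $\mc A=\mc U\times\mc X$. For $\bw\in\mc A^n$ and an interval $T\subseteq[n]$, let $\hat I_T$ be the mutual information of the joint type of $(\bw,\by)$ on $T$. Put $\kappa=|\mc A||\mc Y|+3$ and define the \emph{score}
\begin{align}
\sigma_t(\bw,\by)=\max_{\mc T}\sum_{T\in\mc T}\big(|T|\,\hat I_T-\kappa\log(|T|+1)\big),
\end{align}
where $\mc T$ ranges over the partitions of $[t]$ into intervals. Charging a penalty for each interval is a familiar device in universal coding of piecewise stationary sources \cite{Wil}. We say that $\bw$ is \emph{accepted} at time $t$ if $\sigma_t(\bw,\by)\ge\log N+\delta n/2$.

The key is a pair $(k,r)\in[K_1]\times[K_2]$. The first part authenticates and the second part masks. We draw a code with $2N$ messages and later discard half of them. For each message $i$ and each $k$, draw a tag $h(i,k)$ uniformly from $[q]$. For each $i$ and each tag $v$, draw $\bu(i,v)\sim P_U^n$. For each $r$, draw $\bx(i,v,r)\sim P_{X|U}^n(\cdot|\bu(i,v))$. Apart from this conditioning, all draws are independent. Write $\bw(i,v,r)=(\bu(i,v),\bx(i,v,r))$.

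\textbf{Algorithm I: Rateless coding for any view}
\begin{enumerate}
\item To send message $i$ under key $(k,r)$, the encoder transmits $\bx(i,h(i,k),r)$ one letter at a time.
\item After the $t$-th output, the decoder tests whether $\bw(j,h(j,k),r)$ is accepted at time $t$ for some message $j$.
\item If so, it outputs the least such $j$ and acknowledges. Otherwise it waits for the next output.
\end{enumerate}

We call the transmitted word \emph{late} if $\sigma_t<B_t-\delta n/2$ for some $t\le n$. If it is not late and no other message is ever accepted, then the decoder makes no mistake and (\ref{eq:deadline}) holds. So there are two events to control.

\subsection{The fully randomized code}

We will use two standard concentration bounds.

\begin{lemma}\label{lem:conc}
\begin{enumerate}
\item[(i)] Let $(A_t,A'_t)$ take values in a fixed finite set. Suppose that, given the past and $A_t$, the law of $A'_t$ is $\Gamma(\cdot|A_t)$. Let $N_t$ count occurrences up to time $t$. For each $\eta>0$, outside an event of probability $e^{-\beta n}$,
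\[
\sum_{a,a'}|N_t(a,a')-N_t(a)\Gamma(a'|a)|\le\eta n\quad\text{for all }t\le n.
\]
Here $\beta$ depends only on $\eta$ and the alphabets.
\item[(ii)] For $\omega$ in a finite set $\Omega$, let $S_\omega$ be a sum of independent $[0,1]$-valued variables with $\expe S_\omega\le\mu$. Then for every $\lambda>0$,
\[
\expe\max_\omega S_\omega\le\frac{\log|\Omega|+(e^\lambda-1)\mu}{\lambda}.
\]
\end{enumerate}
\end{lemma}

Part (i) is Azuma's inequality with a union bound. Part (ii) follows from Jensen's inequality and $\expe e^{\lambda S_\omega}\le\exp((e^\lambda-1)\mu)$.

The next two lemmas describe the scores when the codewords are freshly drawn. They are proved in the appendix.

\begin{lemma}[Score of an independent word]\label{lem:wrong}
For every $\by$ and $\gamma$, a word $\bw\sim P^n$ satisfies $\prob(\max_t\sigma_t(\bw,\by)\ge\gamma)\le e^{-\gamma}$.
\end{lemma}

\begin{lemma}[Score of the transmitted word]\label{lem:right}
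Let $(\bu,\bx,\bz)$ be i.i.d.\ with law $P(u,x)G(z|x)$, let $\bs$ be any function of $(\bu,\bz)$, and let $\by\sim W(\cdot|\bx,\bs)$. In each case of Theorem~\ref{thm:rateless}, the word $(\bu,\bx)$ is late with probability at most $e^{-2\beta n}$, where $\beta$ does not depend on the function.
\end{lemma}

\subsection{Partial derandomization}

Fix a message $i$ and a realization of the code. Let $\varepsilon_1(i)$ be the probability that some other message is accepted at some time, maximized over the jammer's strategies. Let $\varepsilon_2(i)$ be the probability that the transmitted word is late, maximized in the same way. Expectations of these quantities are over the code.

\begin{lemma}[Authentication]\label{lem:auth}
If $n\le K_1\le e^{\delta n/4}$ and $q=\lceil\sqrt{K_1/n}\,\rceil$, then $\expe\,\varepsilon_1(i)\le b\sqrt{n/K_1}$.
\end{lemma}

\begin{IEEEproof}
Let $\mc L_r(\by)$ be the set of pairs $(j,v)$ for which $\bw(j,v,r)$ is accepted at some time. For fixed $r$ these $2Nq$ words are i.i.d. By Lemma~\ref{lem:wrong}, the mean of $|\mc L_r(\by)|$ is at most $2qe^{-\delta n/2}\le e^{-\delta n/4}$. Lemma~\ref{lem:conc}(ii) with $\lambda=\delta n/4$ gives
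\[
\expe\max_{\by}|\mc L_r(\by)|\le L:=4(1+\log|\mc Y|)/\delta .
\]

Let $S(v,r,\by)$ count the $k\in[K_1]$ such that $h(i,k)=v$ and $(j,h(j,k))\in\mc L_r(\by)$ for some $j\ne i$. For any strategy, the law of $\by$ depends on the key only through $r$ and $v=h(i,k)$. Therefore
\[
\varepsilon_1(i)\le\frac1{K_1K_2}\sum_{v,r}\max_{\by}S(v,r,\by).
\]
Given the codewords, $S(v,r,\by)$ is a sum of $K_1$ independent indicators, each with mean at most $|\mc L_r(\by)|/q^2$. Apply Lemma~\ref{lem:conc}(ii) with $\lambda=1$ and then average over the codewords. This yields
\[
\expe\,\varepsilon_1(i)\le\frac q{K_1}\Big(n\log|\mc Y|+\frac{2K_1L}{q^2}\Big)\le2(\log|\mc Y|+L)\sqrt{n/K_1}.
\]
\end{IEEEproof}

\begin{lemma}[Masking]\label{lem:mask}
Let $\theta=0$ if $I(X;Z|U)=0$, and let $\theta=n(I(X;Z|U)+\delta/2)$ otherwise. Then
\[
\expe\,\varepsilon_2(i)\le b\,e^\theta/K_2+e^{-\beta n}.
\]
In case (a) the first term may be omitted.
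\end{lemma}

\begin{IEEEproof}
Reveal the tag $v$ to the jammer. The tags are independent of the codewords, so it suffices to treat one fixed $v$. Write $\bu=\bu(i,v)$ and $\bx_r=\bx(i,v,r)$. Let $f(\bu,\bx,\bs)$ be the probability of lateness over the channel noise. We must bound the mean of
\begin{align}
\sum_{\bz}\max_{\bs}\frac1{K_2}\sum_rG(\bz|\bx_r)f(\bu,\bx_r,\bs).\label{eq:mask}
\end{align}
Put $\bar f(\bu,\bz,\bs)=\sum_{\bx}P^n_{X|UZ}(\bx|\bu,\bz)f(\bu,\bx,\bs)$. Lemma~\ref{lem:right} says that $\expe\max_{\bs}\bar f\le e^{-2\beta n}$. In case (a) we have $\bx_r=\bz=\bu$, so (\ref{eq:mask}) equals $\max_{\bs}\bar f$ and we are done.

In general, let $Q=P^n_{Z|U}$. The terms of (\ref{eq:mask}) with $G(\bz|\bx_r)>e^\theta Q(\bz|\bu)$ contribute at most the probability of this inequality under the i.i.d.\ law. That probability is zero if $I(X;Z|U)=0$. Otherwise it is exponentially small by Hoeffding's inequality.

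For the remaining terms, fix $\bu$ and $\bz$ with $Q(\bz|\bu)>0$, and set
\[
\xi_r(\bs)=\frac{G(\bz|\bx_r)}{Q(\bz|\bu)}\,\mathbf 1\{G(\bz|\bx_r)\le e^\theta Q(\bz|\bu)\}\,f(\bu,\bx_r,\bs).
\]
These variables are independent over $r$, lie in $[0,e^\theta]$, and have mean at most $\bar f(\bu,\bz,\bs)$. Apply Lemma~\ref{lem:conc}(ii) to $e^{-\theta}\sum_r\xi_r(\bs)$ with $\lambda=\beta n$. We obtain
\[
\expe\Big[\max_{\bs}\frac1{K_2}\sum_r\xi_r(\bs)\,\Big|\,\bu\Big]
\le\frac{e^\theta\log|\mc S|}{\beta K_2}+e^{\beta n}\max_{\bs}\bar f(\bu,\bz,\bs).
\]
Multiply by $Q(\bz|\bu)$, sum over $\bz$, and average over $\bu$. The last term becomes at most $e^{-\beta n}$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:rateless}}

\begin{IEEEproof}
It suffices to bound $\expe[\varepsilon_1(i)+\varepsilon_2(i)]$. Indeed, some realization of the code is then at least as good on average over $i$. Its best $N$ messages satisfy twice the bound, and deleting the others increases neither error.

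For (a), and for the second claim of (c), we may assume $n\le K\le e^{\delta n/4}$. For smaller $K$ the claims are trivial, and for larger $K$ we use only $\lfloor e^{\delta n/4}\rfloor$ keys. With $q$ as in Lemma~\ref{lem:auth}, apply Lemmas~\ref{lem:auth} and~\ref{lem:mask} with the following choices.
\begin{itemize}
\item For (a), take $K_1=K$ and $K_2=1$.
\item For the first claim of (c), take $K_1=\lfloor e^{\delta n/4}\rfloor$ and $K_2=\lfloor K/K_1\rfloor$. Then $e^\theta/K_2\le2e^{-\delta n/4}$.
\item For the second claim of (c), take $K_2=\lfloor(K/n)^{1/3}\rfloor$ and $K_1=nK_2^2$.
\end{itemize}

For (b), take $K_1=q=1$ and $K_2=K$. The codebooks for different $r$ are then independent. Let $\xi_r(\bs)$ be the probability, under key $r$ and state sequence $\bs$, that another message is accepted. These variables are independent over $r$, and by Lemma~\ref{lem:wrong} their means are at most $2e^{-\delta n/2}$. Lemma~\ref{lem:conc}(ii) with $\lambda=\delta n/4$ gives
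\[
\expe\,\varepsilon_1(i)=\expe\max_{\bs}\frac1K\sum_r\xi_r(\bs)\le\frac{4\log|\mc S|}{\delta K}+2e^{-\delta n/4}.
\]
Lemma~\ref{lem:mask} with $\theta=0$ bounds $\expe\,\varepsilon_2(i)$.
\end{IEEEproof}

\subsection{Proof of Theorems~\ref{thm:cap}(a) and~\ref{thm:nosy}(a)}

\begin{IEEEproof}
By Lemma~\ref{lem:reg} there are $P$ and $\delta>0$ with $F(P,\Lambda)>R+\delta$, such that $I(X;Z|U)+\delta<\rho$ if $\rho>0$ and $I(X;Z|U)=0$ if $\rho=0$. Use Theorem~\ref{thm:rateless}(c) with $N=\lceil e^{nR}\rceil$. For $\bs\in\mc S^n(\Lambda)$ we have $B_n\ge nF(P,\Lambda)\ge\log N+\delta n$, so the deadline is at most $n$. This proves Theorem~\ref{thm:cap}(a). The same argument, with Theorem~\ref{thm:rateless}(a) and a maximizer of $\Idep$, proves Theorem~\ref{thm:nosy}(a).
\end{IEEEproof}

\section{A converse for the key rate}\label{sec:rate}

We now prove Theorem~\ref{thm:cap}(b). The jammer predicts each letter of its view from the earlier letters, and the predictions play the role of $U$. Since a message has at most $K$ codewords, the total excess log-loss of the predictions is at most $\log K$. This produces the constraint on $I(X;Z|U)$.

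By Lemma~\ref{lem:reg}, choose $\eta\in(0,\Lambda/2)$ with
\[
C':=C_G(\rho+3\eta,\Lambda-2\eta)<R,
\]
and put $R'=(C'+R)/2$. Consider any code with $N\ge e^{nR}$ and $\log K\le n(\rho+\eta)$.

\subsection{The jamming strategy}

\textbf{Prediction.} Fix a finite set $\mc U$ of strictly positive distributions on $\mc Z$ with the following property: for every distribution $p$ there is $u\in\mc U$ with $u(z)\ge e^{-\eta}p(z)$ for all $z$. The distributions $u(z)\propto\lfloor mp(z)\rfloor+1$ will do when $m$ is a large integer.

For message $i$, the view has law $\bar G_i(\bz)=K^{-1}\sum_kG(\bz|\phi_k(i))$. Let $u_t\in\mc U$ be the rounding of $\bar G_i(\cdot|\bz_1^{t-1})$, chosen arbitrarily on histories of probability zero. Thus $u_t$ is a function of $i$ and $\bz_1^{t-1}$. For every key $k$, the codeword $\bx=\phi_k(i)$ satisfies $\bar G_i(\bz)\ge G(\bz|\bx)/K$. Hence, whenever $G(\bz|\bx)>0$,
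\begin{align}
\sum_{t=1}^n\log\frac{G(z_t|x_t)}{u_t(z_t)}\le\log K+n\eta\le n(\rho+2\eta).\label{eq:regret}
\end{align}

\textbf{Choice of a jamming channel.} The jammer knows the joint type of $(\bu,\bz)$, but not that of $(\bu,\bx)$. It therefore needs one response that works for all inputs consistent with what it knows. For each type $\nu$ on $\mc U\times\mc Z$, define
\begin{align*}
\mc P_\nu&=\Big\{P:\ \sum_{u,x}P(u,x)D(G(\cdot|x)\|u)\le\rho+3\eta,\ \ \lambda^*\|P_{UZ}-\nu\|_1\le\eta\Big\},\\
\mc V_\nu&=\Big\{V:\ \sum_{u,z,s}\nu(u,z)V(s|u,z)l(s)\le\Lambda-\eta\Big\},
\end{align*}
where $P_{UZ}$ is a marginal of $P(u,x)G(z|x)$.

Let $P\in\mc P_\nu$. Its conditional mutual information $I(X;Z|U)$ is at most the average divergence in the definition, and so is at most $\rho+3\eta$. Moreover, every $V$ with cost at most $\Lambda-2\eta$ under $P$ belongs to $\mc V_\nu$. It follows that $\min_{V\in\mc V_\nu}I(U,X;Y)\le C'$.

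Both sets are compact and convex, and $I(U,X;Y)$ is continuous, concave in $P$, and convex in $V$. The minimax theorem gives $V_\nu\in\mc V_\nu$ such that
\begin{align}
I(U,X;Y)\le C'\quad\text{under $(P,V_\nu)$, for every }P\in\mc P_\nu.\label{eq:minimax}
\end{align}
If $\mc P_\nu$ is empty, let $V_\nu$ be any element of $\mc V_\nu$.

\textbf{The attack.} The jammer computes $\bu$ and the type $\nu$ of $(\bu,\bz)$. It then draws $s_t\sim V_\nu(\cdot|u_t,z_t)$ independently. Given $\bz$, the expected cost is at most $n(\Lambda-\eta)$. By Hoeffding's inequality the constraint is violated with exponentially small probability, and in that case the jammer substitutes a sequence of cost zero. We may ignore the substitution at the price of an exponentially small term.

\subsection{Proof of Theorem~\ref{thm:cap}(b)}

\begin{IEEEproof}
Let $\prob_\nu$ denote the experiment in which the jammer uses $V_\nu$ whatever the type turns out to be. Let $E_\nu$ be the event that $(\bu,\bz)$ has type $\nu$. The probability of correct decoding under the attack is $\sum_\nu\prob_\nu(\text{correct},E_\nu)$. There are polynomially many $\nu$, so it suffices to show that each term is exponentially small, uniformly in $\nu$, when averaged over messages and keys.

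Fix $\nu$, $i$, and $k$, and let $\bx=\phi_k(i)$. Under $\prob_\nu$, the pair $(z_t,y_t)$ has, given the past, the law
\[
\Gamma(z,y|u_t,x_t)=G(z|x_t)\sum_sV_\nu(s|u_t,z)W(y|x_t,s).
\]
Let $\hat P$ be the joint type of $(\bu,\bx)$. By Lemma~\ref{lem:conc}(i), outside an event of probability $e^{-\beta n}$ the joint type of $(\bu,\bx,\bz,\by)$ is within $\eta'$ of $\hat P\Gamma$ in $\ell_1$. We may take the constant $\eta'$ as small as we wish.

The function $\log(G(z|x)/u(z))$ is bounded on the set where $G(z|x)>0$, and both distributions are supported on that set. For small $\eta'$, (\ref{eq:regret}) and $E_\nu$ therefore imply $\hat P\in\mc P_\nu$. Then (\ref{eq:minimax}) and uniform continuity show that the empirical mutual information $\hat I$ between $(\bu,\bx)$ and $\by$ is at most $R'$. Writing $D_{i,k}=\{\psi_k=i\}$, we have shown that
\begin{align}
\prob_\nu(\text{correct},E_\nu\mid i,k)\le e^{-\beta n}+\prob_\nu(\by\in D_{i,k},\ \hat I\le R'\mid i,k).\label{eq:split}
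\end{align}

To bound the last term, factor $\Gamma(z,y|u,x)=\Gamma(y|u,x)\Gamma(z|u,x,y)$. Let $\hat H$ denote empirical entropy. When $\hat I\le R'$,
\[
\prod_t\Gamma(y_t|u_t,x_t)\le e^{-n\hat H(\by|\bu,\bx)}\le e^{nR'}e^{-n\hat H(\by)}.
\]
For fixed $\bx$ and $\by$ we also have $\sum_{\bz}\prod_t\Gamma(z_t|u_t,x_t,y_t)=1$. To see this, sum over $z_n$ first, then over $z_{n-1}$, and so on, recalling that $u_t$ depends only on $\bz_1^{t-1}$. The last term of (\ref{eq:split}) is thus at most
\[
e^{nR'}\sum_{\by\in D_{i,k}}e^{-n\hat H(\by)}.
\]
For each key the sets $D_{i,k}$ are disjoint, and $\sum_{\by}e^{-n\hat H(\by)}\le(n+1)^{|\mc Y|}$. The average of this bound over $i$ is therefore at most $(n+1)^{|\mc Y|}e^{-n(R-R')}$. So some message is decoded correctly with exponentially small probability.
\end{IEEEproof}

\section{Converses for the number of keys under nosy noise}\label{sec:keys}

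We now prove parts (b) and (c) of Theorem~\ref{thm:nosy}. Consider a code with at least $e^{nR}$ messages and nosy error $\varepsilon$. We allow any distribution of the key on $[K]$, and private randomness at the encoder.

The jammer may choose its state sequence separately for each transmitted word. For each message $i$ there is consequently a word $\bx_i$ whose conditional worst-case error is at most $\varepsilon$. If $\pi_i$ is the posterior law of the key given $i$ and $\bx_i$, this means that
\begin{align}
\sum_k\pi_i(k)\,W(\{\psi_k\ne i\}|\bx_i,\bs)\le\varepsilon\quad\text{for all }\bs\in\mc S^n(\Lambda).\label{eq:post}
\end{align}
Both proofs look for messages whose posteriors have a small piece in common.

\subsection{Proof of Theorem~\ref{thm:nosy}(b)}

\begin{IEEEproof}
Choose $R'\in(C_d,R)$ and put $\gamma=R-R'$. By the definition of $C_d$, there is $\epsilon_0>0$ with $\nosy(n,R',1)>\epsilon_0$ for all large $n$. Assume $K\le e^{\gamma n/2}$. Let $m=\lfloor\gamma n/4\rfloor$, and divide $[K]$ into $M=\lceil K/m\rceil$ blocks of size at most $m$.

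For each $i$, some block has $\pi_i$-mass at least $1/M$. The sum of $\lfloor2Mm\,\pi_i(k)\rfloor$ over that block is at least $2m-m=m$. So there is a nonnegative integer vector $g_i$, supported on the block, with
\[
\sum_kg_i(k)=m\qquad\text{and}\qquad g_i/m\le2M\pi_i.
\]
The number of such vectors is at most $M\binom{2m-1}m\le M4^m\le e^{\gamma n}$. Hence at least $e^{nR'}$ messages share one vector $g$.

Form a deterministic code from the words $\bx_i$ of these messages. Decode $\by$ to $i$ if
\[
\sum_k\frac{g(k)}m\,\mathbf 1\{\psi_k(\by)=i\}>\frac12 .
\]
At most one message can satisfy this. By Markov's inequality and (\ref{eq:post}), the code has maximal error at most $4M\varepsilon$. Thus $\varepsilon>\epsilon_0/(4M)$, and the claim follows because $M\le1+K/m$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:nosy}(c)}

The \emph{overlap} of two distributions on $[K]$ is $\sum_k\min\{\pi(k),\pi'(k)\}$.

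\begin{lemma}[Packing]\label{lem:pack}
Consider a graph with $N_0$ vertices and no independent set of size greater than $\alpha$. Suppose each vertex carries a distribution on $[K]$, and adjacent vertices have overlap at most $\eta$, where $1/N_0\le\eta<1/2$. Then
\[
N_0\le2\alpha\binom{K+t-1}t,\qquad t=\lfloor32\alpha\eta^2K\rfloor+1 .
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:nosy}(c)]
Choose $R_0\in(R_E,R)$ and put $\gamma=R-R_0$. One set of the cover that defines $R_E$ contains $\bx_i$ for at least $e^{\gamma n}$ messages. Join two of these messages if their words are confusable, which includes the case of equal words. This graph has no independent set of size greater than $\alpha$.

If $i$ and $j$ are adjacent, let $\mu$ be a common output law. Every output is an error for at least one of the two messages, so (\ref{eq:post}) gives
\[
\sum_k\min\{\pi_i(k),\pi_j(k)\}\le\sum_k\big(\pi_i(k)\mu(\psi_k\ne i)+\pi_j(k)\mu(\psi_k\ne j)\big)\le2\varepsilon .
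\]
There is nothing to prove if $\varepsilon\ge1/4$. Otherwise, apply Lemma~\ref{lem:pack} with $\eta=\max\{2\varepsilon,e^{-\gamma n}\}$ to get
\begin{align}
\gamma n\le\log(2\alpha)+t\log(e+eK/t).\label{eq:pack}
\end{align}

The right side increases with $t$. Let $t_0=\zeta n/\log(K/n)$. Uniformly in $K\ge2n$, we have $t_0\log(e+eK/t_0)=O(\zeta\log(1/\zeta))\,n$ as $\zeta\to0$. Fix $\zeta\in(0,\gamma)$ so that this is at most $\gamma n/2$. Then (\ref{eq:pack}) forces $t>t_0$.

If $K\le e^{\zeta n/2}$, then $t_0\ge2$, and so $32\alpha\eta^2K\ge t-1\ge t_0/2$. That is,
\[
\eta^2\ge\frac{\zeta n}{64\alpha K\log(K/n)}.
\]
The right side is at least $1/(32\alpha K)$, which exceeds $e^{-2\gamma n}$. Hence $\eta=2\varepsilon$, and the bound follows.
\end{IEEEproof}

\section{Discussion}

We have seen that a key does two jobs on an AVC. It authenticates, for which $\log n+\omega(1)$ nats suffice. It also masks the codeword from a jammer with a noisy view, for which the required length is $nI(X;Z|U)$ to first order. Masking has no rate cost when the jammer sees nothing and no benefit when it sees everything. This explains why the two models of \cite{SG} need only short keys.

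Theorem~\ref{thm:cap} is exact, as is the threshold $K/n\to\infty$ in Theorem~\ref{thm:nosy}. The error probability under nosy noise is not determined completely. Above $R_E$ our bounds differ by a factor $\sqrt{\log(K/n)}$, much like the logarithmic gap in the classical bounds for cover-free families. Between $C_d$ and $R_E$ we prove only a lower bound of order $n/K$. We do not know whether the square root persists there.

Theorem~\ref{thm:cap} concerns maximal error and encoders without private randomness. Under average error, when the jammer does not know the message, part (a) remains valid. The proof of part (b) also goes through if $\bar G_i$ is averaged over the messages, with $NK$ in place of $K$ in (\ref{eq:regret}). It shows that an achievable rate must satisfy $R\le C_G(\rho+R,\Lambda)$. We have not determined the capacity under that criterion, or with private randomness. Finally, our codes use a fixed input distribution and are not computationally efficient.

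\appendix

\subsection{Proof of Lemma~\ref{lem:reg}}

\begin{IEEEproof}
(i) The objective and the cost are continuous in $(P,V)$, so compactness makes $F$ lower semicontinuous for $\Lambda\ge0$. For $\Lambda>0$, mixing a minimizer with a state of cost zero makes it strictly feasible. This gives upper semicontinuity. For fixed $P$, the function is nonincreasing, and hence also continuous at $\Lambda=0$. It is constant for $\Lambda\ge\lambda^*$, so it is uniformly continuous.

(ii) Suppose first that $W$ is strictly positive. Fix $P$, and let $V$ be a minimizer with Lagrange multiplier $\mu\ge0$. Let $\bar W(y|u,x)$ be the induced channel and $Q$ its output law. The derivative of $I(U,X;Y)+\mu\,\expe\, l(S)$ with respect to $V(s|u,z)$ is
\[
P_U(u)\sum_xP(x|u)G(z|x)\Big(\mu\,l(s)+\sum_yW(y|x,s)\log\frac{\bar W(y|u,x)}{Q(y)}\Big).
\]
The optimality conditions say that $V(\cdot|u,z)$ is supported on the states minimizing this expression, and that $\mu(\expe\, l(S)-\Lambda)=0$.

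Now vary $P_U$ within its support, keeping $P_{X|U}$ and $V$ fixed. Require that $Q$, $\expe\, l(S)$, and $I(X;Z|U)$ keep their values. These are $|\mc Y|+2$ linear equations, and they include normalization. The optimality conditions continue to hold, and they are sufficient because the problem is convex in $V$. On this polytope we therefore have
\[
F=\sum_uP_U(u)\sum_xP(x|u)D(\bar W(\cdot|u,x)\|Q),
\]
which is linear in $P_U$. It is maximized at a vertex, and a vertex has at most $|\mc Y|+2$ nonzero coordinates.

For general $W$, mix in a uniform output with weight $\eta$. As $\eta\to0$, the resulting change in $H(Y)-H(Y|U,X)$ vanishes uniformly in $\mc U$, $P$, and $V$. So the cardinality bound passes to the limit. The supremum is attained by (i) and compactness.

(iii) The first claim follows from (i) and (ii) by taking a convergent subsequence of maximizers. For the second, mix a maximizer with a point mass at $(u_0,x_0)$, where $u_0$ is a new symbol. If the point mass has weight $\eta$, then $I(X;Z|U)$ is multiplied by $1-\eta$. By (i), $F$ is continuous in $\eta$.
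\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:wrong}}

\begin{IEEEproof}
On an interval $T$ of length $m$, the probability of $\bw_T$ is at most $e^{-m\hat H(\bw_T)}$. Counting conditional types gives
\[
\expe\,e^{m\hat I_T}\le\sum_{\bw_T}e^{-m\hat H(\bw_T|\by_T)}\le(m+1)^{|\mc A||\mc Y|}.
\]
Disjoint intervals are independent. A partition of an initial segment is determined by its sequence of lengths. Therefore
\[
\sum_t\expe\,e^{\sigma_t}\le\sum_{j\ge1}\Big(\sum_{m\ge1}(m+1)^{-3}\Big)^j\le1,
\]
and Markov's inequality completes the proof.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:right}}

\begin{IEEEproof}
Let $\omega$ be a concave nondecreasing modulus of continuity, with $\omega(0+)=\omega(0)=0$, that serves both for mutual information in $\ell_1$ and for $F(P,\cdot)$. Concavity gives $t\,\omega(\eta n/t)\le n\,\omega(\eta)$ for $t\le n$.

\textbf{The cost benchmark.} Apply Lemma~\ref{lem:conc}(i) to the i.i.d.\ pairs $(u_t,z_t)$. Apply it again conditionally on $(\bu,\bz)$, which fixes $\bs$. Under this conditioning the pairs $(x_t,y_t)$ are independent with laws $P(x|u_t,z_t)W(y|x,s_t)$.

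Let $V_t$ be the empirical conditional law of $s$ given $(u,z)$ on $[t]$. Outside an event of exponentially small probability, for every $t$ the joint type of $(\bu,\bx,\bz,\bs,\by)$ on $[t]$ is within $2\eta n/t$ of the law (\ref{eq:joint}) with $V=V_t$. That law has cost at most $\Lambda_t+2\lambda^*\eta n/t$. Using the partition with one interval, we get
\[
\sigma_t\ge tF(P,\Lambda_t)-n\,\omega(2\eta)-n\,\omega(2\lambda^*\eta)-\kappa\log(n+1).
\]
For small $\eta$ the loss is at most $\delta n/2$.

\textbf{The chunk benchmark.} Here $\bu=\bz=\bx$. Fix $c\in[c_0,n]$. Let $\hat P_m$ be the joint type of $(\bx,\by)$ in the $m$-th complete chunk, and let $P_m$ be its input marginal. Put
\[
d_m=\|\hat P_m-P_mV_m^{(c)}\|_1+\|P_m-P\|_1\ \ge\ \|\hat P_m-PV_m^{(c)}\|_1 .
\]
Given $\bx$, the outputs are independent and $\hat P_m$ has mean $P_mV_m^{(c)}$. The variance of each entry is at most its mean divided by $c$. By the Cauchy--Schwarz inequality, the first term of $d_m$ has conditional mean at most $\sqrt{|\mc X||\mc Y|/c}$. The second term has mean at most the same value.

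Sum each of the two terms over $m$ and multiply by $c$. Changing one output changes the first sum by at most $2$, and changing one input changes the second by at most $2$. McDiarmid's inequality, applied conditionally on $\bx$ for the first sum, shows that with probability at least $1-2e^{-\eta^2n/8}$,
\[
c\sum_md_m\le n\eta_0,\qquad\eta_0=\eta+2\sqrt{|\mc X||\mc Y|/c_0}.
\]
Take a union bound over $c$. For $c\mid t$, use the partition of $[t]$ into chunks. By the concavity of $\omega$,
\[
\sigma_t\ge c\sum_{m=1}^{t/c}I(P,V_m^{(c)})-n\,\omega(\eta_0)-n\kappa\frac{\log(c+1)}c .
\]
For small $\eta$ and large $c_0$ the loss is at most $\delta n/2$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:pack}}

\begin{IEEEproof}
Let $\pi_i$ be the distribution at vertex $i$. Put $\Delta=1/(32\alpha\eta K)$ and $f_i=\min\{\pi_i,\Delta\}$. We first show that most distributions are concentrated on few keys.

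The Motzkin--Straus theorem \cite{MS}, applied to the complementary graph, states that for nonnegative weights $v_i$,
\[
\sum_{(i,j):\ i=j\text{ or }i\sim j}v_iv_j\ \ge\ \frac1\alpha\Big(\sum_iv_i\Big)^2 .
\]
Take $v_i=f_i(k)$ and sum over $k$. Since $f_i(k)f_j(k)\le\Delta\min\{\pi_i(k),\pi_j(k)\}$, the left side totals at most $\Delta(N_0+\eta N_0^2)\le2\Delta\eta N_0^2$. By the Cauchy--Schwarz inequality, the right side totals at least $(\sum_i\|f_i\|_1)^2/(\alpha K)$. The average of $\|f_i\|_1$ is therefore at most $\sqrt{2\Delta\eta\alpha K}=1/4$. So at least $N_0/2$ vertices have $\|f_i\|_1\le1/2$.

For such a vertex, the inequality $\pi_i-\Delta\lfloor\pi_i/\Delta\rfloor\le f_i$ gives
\[
\sum_k\lfloor\pi_i(k)/\Delta\rfloor\ge\frac1{2\Delta}>\frac\eta\Delta .
\]
Hence there is a nonnegative integer vector $g_i$ with $\Delta g_i\le\pi_i$ and $\sum_kg_i(k)=\lfloor\eta/\Delta\rfloor+1=t$. Two vertices with the same vector have overlap at least $t\Delta>\eta$, so they are not adjacent. Each of the $\binom{K+t-1}t$ possible vectors thus belongs to at most $\alpha$ vertices.
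\end{IEEEproof}

\end{document}
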